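\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{On the difference between $p$-adic and ordinary strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic string resembles the ordinary open string as $p\to1$. We make
this relation quantitative for the tree amplitudes of any number of tachyons.
The $p\to1$ theory is also the $d\to0$ limit of the Koba-Nielsen integrals
over $\RR^d$, which give the ordinary string at $d=1$. At equal coupling, the
first corrections to the two limits come from one and the same cubic vertex,
with coefficients $(\ln p)^4/240$ and $-\zeta(3)d^3/4$. We find the structure
of the corrections to all orders. In a region where the integrals converge, we
also prove that the $p\to1$ amplitude lies between the ordinary amplitude and
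every $p$-adic one, and that the three agree up to a bounded factor per
particle.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%% Introduction
Freund and Olson obtained the $p$-adic string by performing the Koba-Nielsen
integrals over $\Qp$ instead of $\RR$\cite{FrOl}. Its tree amplitudes follow
from an exact action for the tachyon\cite{BFOW,FrOka}, and also from a free
field on the Bruhat-Tits tree\cite{Zab}. The action makes sense for any real
$p>1$. Gerasimov and Shatashvili\cite{GeSh} noticed (see also \cite{Spok})
that as $p\to1$ it becomes a two-derivative approximation to the boundary
string field theory\cite{BSFT} of the ordinary string. Ghoshal\cite{Gh}
proposed an explanation: the trees of extensions of $\Qp$ with ramification
index $\ell$ discretize the disk, the renormalization group (RG) replaces $p$
by $p^{1/\ell}$, and $\ell\to\infty$ is a continuum limit. This argument is
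heuristic, and it does not say how close to the ordinary string one gets.
Later the limits of the amplitudes were identified with topological zeta
functions, and with the tree amplitudes of the Gerasimov-Shatashvili
action\cite{BGZ}. They are rational functions, unlike those of the ordinary
string.

A related limit has been studied for Feynman integrals. Panzer\cite{Pan}
showed that when the dimension and the powers of the propagators go to zero
together, a Feynman period tends to a rational function, its Hepp bound. This
`tropical' limit has been developed into a field theory\cite{Bor,BaPa}, in
which the local potential approximation to the RG is exact\cite{Ben}. The same
approximation arises from hierarchical models whose block size tends to
one\cite{Fel}. These results concern the limit itself.

In this Letter we show that the $p\to1$ theory is the tropical limit of the
ordinary string, and we go beyond the limit in two ways. We compute the first
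non-vanishing corrections on both sides, for any number of particles, and find
that they are proportional. We then compare the amplitudes of the ordinary and
the $p$-adic strings directly, with no limit taken. To our knowledge the
corrections, their all-order structure and this comparison are new.

%%%%%%%%%%%%%%%%%%%% The amplitudes and the results
Consider $N=n+1$ tachyons with $k_i^2=2$ and $\sum k_i=0$, and put the last
vertex operator at infinity. We attach the invariants $a_{ij}=-k_i\cdot k_j$
to the edges of the complete graph $K_n$ on $[n]=\{1,\dots,n\}$, and regard
them as independent except for $\sum_e a_e=n-1$. The inverse tachyon
propagator in the channel $I\subset[n]$ is
\begin{equation}
\omega_I=\tfrac12\Big(\sum_{i\in I}k_i\Big)^2-1=|I|-1-\sum_{e\subset I}a_e .
\end{equation}
Let ${\cal D}$ be the region where all $a_e>0$ and $\omega_I>0$ for
$2\le|I|<n$. It contains the symmetric point $a_e=2/n$. The integrals below
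converge in ${\cal D}$ and are defined elsewhere by continuation. The $p$-adic
amplitude is
\begin{equation}\label{Ap}
A_N^{[p]}=\int_{\Qp^{N-3}}\prod_{i=3}^n c_p\,\dd\xi_i
\prod_{i<j\le n}|\xi_i-\xi_j|_p^{-a_{ij}},
\end{equation}
with $\xi_1=0$, $\xi_2=1$ and $c_p=\ln p/(1-p^{-1})$. We compare it with the
amplitude of Brower and Goddard\cite{BrGo,Jep},
\begin{equation}\label{Ad}
A_N^{(d)}=\int\prod_{i=3}^n\frac{\dd^dx_i}{b_d}
\prod_{i<j\le n}|x_i-x_j|^{-d\,a_{ij}},
\end{equation}
where $x_i\in\RR^d$, $x_1=0$, $|x_2|=1$ and $b_d$ is the volume of the unit
ball. For $d=1$ this is the ordinary open string amplitude, summed over
orderings. The factors $c_p$ and $1/b_d$ make the residue at the tachyon pole
of the four-point amplitude equal to one, so all the theories have the same
cubic coupling. We write $h=\ln p$ in the first case and $h=d/2$ in the
second, and $A_N$ for either amplitude. The continuation to real $p$ and $d$
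is given below.

The results are stated in terms of the equation
\begin{equation}\label{eom}
\tfrac12\Box\phi+\phi+\tfrac12(\partial\phi)^2
+\tfrac{\kappa}{6}\,\mathrm{tr}\,(\partial\partial\phi)^3=0 ,
\end{equation}
where $\partial\partial\phi$ is the matrix of second derivatives. For
$\kappa=0$ and $\varphi=\ee^\phi$, it is the Gerasimov-Shatashvili equation
$\Box\varphi=-2\varphi\ln\varphi$. Its expansion in plane waves is a recursion
of Berends-Giele type\cite{BeGi}: $J_{\{i\}}=1$ and
\begin{align}
\omega_IJ_I={}&\sum_{\{K,L\}}a_{KL}J_KJ_L\nonumber\\
&+\kappa\sum_{\{K,L,M\}}a_{KL}a_{LM}a_{MK}J_KJ_LJ_M .\label{rec}
\end{align}
The sums run over the partitions of $I$ into two or three blocks, and
$a_{KL}=\sum_{i\in K,j\in L}a_{ij}$. The tree amplitude is the right side at
$I=[n]$, which we expand as $A_N^0+\kappa B_N+O(\kappa^2)$. For instance,
$A_4^0=\sum_e(1-a_e)^{-1}-1$ and $B_4=a_{12}a_{13}a_{23}$. We will prove the
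following for every $N\ge4$.

(I) At fixed momenta, away from the poles $\omega_I=0$,
\begin{equation}\label{main}
A_N=A_N^0+\kappa B_N+O(h^5),
\end{equation}
where for $A_N^{[p]}$ and $A_N^{(d)}$ respectively
\begin{equation}\label{kappa}
\kappa=\frac{(\ln p)^4}{240},\qquad
\kappa=-\frac{\zeta(3)}{4}d^3+\frac{3\zeta(4)}{16}d^4 .
\end{equation}

(II) Both families are generated exactly by recursions like (\ref{rec}), whose
extra vertices are labelled by 2-connected graphs. The terms of order $h^k$,
for all $N$, are determined by the amplitudes with $N\le k+1$.

(III) Throughout ${\cal D}$, and for every real $p>1$,
\begin{equation}\label{ineq}
\frac{N-1}{2^{N-2}}A_N^0\le A_N^{(1)}<A_N^0\le A_N^{[p]}\le c_p^{N-3}A_N^0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%% A common representation
We begin by bringing the two families to the same form. (For $p$-adic
amplitudes as sums over scales, see \cite{LeMi}.) Put $\beta_e=ha_e$, and let
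$g(z)=\Gamma(z)$ in the real case and $g(z)=(1-\ee^{-z})^{-1}$ in the $p$-adic
case. Let $G$ be a multigraph with edge set $E$, and let $T$ run over its
maximal forests. For $\gamma\subset E$, let $r(\gamma)$ be the number of edges
in a maximal forest of $\gamma$. We write
$\beta(\gamma)=\sum_{e\in\gamma}\beta_e$ and
$\Omega(\gamma)=h\,r(\gamma)-\beta(\gamma)$. On the `mass shell' $\Omega(E)=0$
define, in the two cases,
\begin{align}
P_G&=\int_{\RR_+^E/\RR_+}\prod_e t_e^{\beta_e}\frac{\dd t_e}{t_e}
\Big(\sum_T\prod_{e\in T}t_e\Big)^{-h},\label{Preal}\\
P_G&=\sum_{\nu\in\ZZ^E/\ZZ}
\exp\Big(\beta\cdot\nu-h\max_T\nu(T)\Big).\label{Ppadic}
\end{align}
The quotients mean that one $t_e$ is set to $1$, or one $\nu_e$ to $0$. Then
$A_N=A_{K_n}$, where
\begin{equation}\label{AG}
A_G=\frac{\big(h\,g(h)\big)^{r(E)}}{h\prod_e g(\beta_e)}\,P_G .
\end{equation}

To see this in the real case, insert
$|x|^{-2\beta}=\Gamma(\beta)^{-1}\int t^{\beta-1}\ee^{-tx^2}\dd t$ on each
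edge and include $\dd^dx_2/b_d$ in the measure. The measure is invariant under
$(x,t)\to(\lambda x,\lambda^{-2}t)$. Dividing by $\dd\lambda/\lambda$ in the
gauge $|x_2|=1$ gives $2hA_N$. In the gauge $t_{12}=1$, the Gaussian integral
and the matrix-tree theorem give
$2\Gamma(1+h)^{n-1}P_{K_n}/\prod\Gamma(\beta_e)$.

In the $p$-adic case, write $|\xi|_p^{-a}$ as $(1-p^{-a})$ times the sum of
$p^{a\nu}$ over the integers $\nu$ with $|\xi|_p\le p^{-\nu}$. Integrate also
over $|\xi_2|_p=1$, a set of measure $1-p^{-1}$, and trade this gauge for
$\nu_{12}=0$. By ultrametricity, the constraints on a tree that maximizes
$\nu(T)$ imply all the others. The $\xi$ integrals therefore give
$p^{-\max\nu(T)}$, and (\ref{AG}) follows since $hg(h)=c_p$.

The continuation of $P_G$ is obtained from Hepp sectors\cite{Hepp}, and the
next two paragraphs adapt standard arguments\cite{Pan}. Order the $t_e$
decreasingly. Let $\gamma_j$ consist of the first $j$ edges, and let $u_j$ be
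the ratio of the $(j+1)$-th parameter to the $j$-th. Factoring out the
monomial of the greedy forest gives
\begin{equation}\label{sectors}
P_G=\sum_{\rm orders}\int_{[0,1]^{|E|-1}}Q(u)^{-h}
\prod_{j<|E|}u_j^{\Omega(\gamma_j)-1}\dd u_j ,
\end{equation}
where $Q\ge1$ is a polynomial that depends on the order. Similarly, summing
over the gaps between the distinct values of $\nu_e$ gives
\begin{equation}\label{chains}
P_G=\sum_{\emptyset\ne\gamma_1\subsetneq\cdots\subsetneq\gamma_l\ne E}\;
\prod_{j=1}^l\frac1{\ee^{\Omega(\gamma_j)}-1},
\end{equation}
the empty chain included. Both converge when all proper non-empty $\gamma$
have $\Omega(\gamma)>0$, as is the case for $K_n$ in ${\cal D}$. Both extend
to meromorphic functions of $(\beta,h)$, the first by Taylor expansion of
$Q^{-h}$ at the faces $u_j=0$. Near the origin the only singular factors are
$1/\Omega(\gamma)$. The terms containing a given $\gamma$ have the residue
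\begin{equation}\label{res}
\Omega(\gamma)P_G\big|_{\Omega(\gamma)=0}=P_\gamma\,P_{G/\gamma}.
\end{equation}
Indeed, a chain through $\gamma$ splits into chains of $\gamma$ and of
$G/\gamma$, and at $u_j=0$ the polynomial $Q$ splits into those of $\gamma_j$
and $G/\gamma_j$. Eq.~(\ref{chains}) also shows that
$c_p^{3-N}A_N^{[p]}$ is rational in $p$ and the $p^{a_e}$. Our continuation in
$p$ is thus the one defined by the tachyon action.

Call $G$ separable if $E$ is a disjoint union of non-empty sets $E'$ and $E''$
with $r(E')+r(E'')=r(E)$. Then $P_G=0$. For let $Z_G$ be the integral
(\ref{Preal}) over all $t_e\ge1$, or the sum (\ref{Ppadic}) over all
$\nu_e\ge0$, taken off shell with $\mathrm{Re}\,\beta_e\ll0$ and then
continued. The same decompositions show that $P_G$ is the residue of $Z_G$ at
$\Omega(E)=0$. But $Z_G=Z_{E'}Z_{E''}$ has no such pole. At $h=0$, $Z_G$ is a
product over single edges, so $P_G$ vanishes there as well whenever $|E|\ge2$.

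Now let $G$ be non-separable, and eliminate $h=\beta(E)/r(E)$. The linear form
$\Omega(\gamma)$ has the coefficient $r(\gamma)/r(E)>0$ off $\gamma$, and this
number minus one on $\gamma$. It is not proportional to $h$. Two different
such forms can be proportional only for complementary sets whose ranks add up
to $r(E)$, which is excluded. Hence the poles are simple and (\ref{res}) is
the whole residue. Taking $\gamma=E\setminus e$, for which
$\Omega(\gamma)=\beta_e$ and $P_{G/\gamma}=1$, we find
\begin{equation}\label{delete}
A_G\big|_{\beta_e=0}=A_{G\setminus e}.
\end{equation}
Moreover, two parallel edges in $A_G$ may be replaced by one edge carrying
$\beta_1+\beta_2$. This follows by integrating at fixed $t_1+t_2$, or summing
at fixed $\max(\nu_1,\nu_2)$, in the domain of convergence. That domain is not
empty, since it contains the point at which $\beta_e/h$ is the fraction of the
$T$ containing $e$.

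We now label the amplitude of a complete graph by its set of vertices, and put
$\Omega_I=h\omega_I$. As functions of $\beta$, the amplitudes are symmetric
under relabelling, equal to one for $n=2$, and have three properties.

(P1) $A_{[n]}\prod_{2\le|I|<n}\Omega_I$ is holomorphic at $\beta=0$.

(P2) At $\Omega_I=0$ one has $\Omega_IA_{[n]}=hA_IA_{[n]/I}$. Here $[n]/I$ is
obtained by merging $I$ to a point and adding the $\beta$'s of parallel edges.

(P3) $A_{[n]}=0$ if $[n]=X\sqcup\{v\}\sqcup Y$, with $X$ and $Y$ non-empty,
and $\beta_e=0$ on all the edges between $X$ and $Y$.

For (P1) and (P2), note that (\ref{res}) vanishes unless both $\gamma$ and
$K_n/\gamma$ are non-separable. The first condition makes $\gamma$ connected.
The second forbids loops in $K_n/\gamma$, unless that graph is a single loop.
So $\gamma$ is either the complete graph on some $I$, or $E\setminus e$. The
pole of the second kind is cancelled by $1/g(\beta_e)$, and the factor $1/h$
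in (\ref{AG}) by the zero of $P_G$. For (P3), remove the edges between $X$ and
$Y$ one at a time, using (\ref{delete}), until the graph becomes separable. No
$\Omega_I$ vanishes identically along the way, because all its coefficients
are non-zero.

%%%%%%%%%%%%%%%%%%%% The exact recursion
These poles and zeros leave very little freedom. (Induction on residues is
used in \cite{Pan}, and zeros are used to constrain amplitudes in
\cite{zeros}.) For $m\ge3$, call a meromorphic function $V_m(\beta,h)$ of the
edge variables of $K_m$ and of $h$ {\it admissible} if it is symmetric,
holomorphic at the origin, and each of its Taylor monomials is supported on a
2-connected graph with all $m$ vertices. The last condition is equivalent to
vanishing on the subspaces in (P3). Given such vertices, treat $\beta$ and $h$
as independent, put $J_{\{i\}}=1$ and define
\begin{align}
\Omega_IJ_I={}&\sum_{\{K,L\}}\beta_{KL}J_KJ_L\nonumber\\
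&+h\sum_{|\pi|\ge3}V_{|\pi|}(\beta_\pi,h)\prod_{K\in\pi}J_K .\label{exact}
\end{align}
Here $\pi$ is a partition of $I$, and $\beta_\pi$ is the array of the
$\beta_{KL}$ between its blocks. Let $\hat A_{[n]}$ be $h^{-1}$ times the
right side at $I=[n]$, evaluated on shell. The precise form of (II) is that
$A_{[n]}=\hat A_{[n]}$ for all $n$, with suitable admissible vertices.

We first check that $\hat A$ obeys (P1)--(P3) for any admissible vertices. It
is a sum over trees, with one factor $1/\Omega_I$ for each internal line. The
trees containing $I$ factorize at $\Omega_I=0$, which gives (P2). For (P1) it
remains to exclude a pole at $h=0$. There $\Omega_I=-\sum_{e\subset I}\beta_e$,
and (\ref{exact}) is solved by $J_I=(-1)^{|I|-1}(|I|-1)!$. Indeed, for $|I|=q$
the coefficient of each $\beta_{ij}$ on the right is
\[
(-1)^q\sum_{s=0}^{q-2}\binom{q-2}{s}s!\,(q-2-s)!=(-1)^q(q-1)!\,.
\]
The right side at $I=[n]$ is therefore a multiple of $\beta(E)$. It vanishes
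on shell and cancels the $h^{-1}$.

For (P3) we show by induction on $|I|$ that $J_I=0$ if $I$ meets both $X$ and
$Y$ and omits $v$, while $J_I=J_{I\setminus X}J_{I\setminus Y}$ if $v\in I$.
In a non-zero term of (\ref{exact}), each block without $v$ lies inside $X$ or
inside $Y$. Blocks of both kinds cannot occur together, since $\beta_\pi$
would then be supported on a graph that is disconnected or has a cut vertex.
This proves the first assertion. If $v\in I$ and the other blocks lie in $X$,
the block of $v$ contains $I\cap Y$ and supplies a factor $J_{I\setminus X}$.
These terms add up to
$\Omega_{I\setminus Y}J_{I\setminus Y}J_{I\setminus X}$. Adding the terms with
$X$ and $Y$ exchanged, and using
$\Omega_I=\Omega_{I\setminus X}+\Omega_{I\setminus Y}$, proves the second. At
$I=[n]$ the right side is $\Omega_{[n]}J_{[n]\setminus X}J_{[n]\setminus Y}$,
which is zero on shell.

Now suppose that $V_3,\dots,V_{n-1}$ reproduce the amplitudes with fewer than
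$n$ points, and compute $\hat A_{[n]}$ with $V_n=0$. By (P1) and (P2), the
difference $A_{[n]}-\hat A_{[n]}$ is holomorphic at the origin. By (P3) it is
admissible. Taking it as $V_n$ completes the induction. Any admissible
function with the same values on shell would serve equally well. A 2-connected
graph on $m\ge3$ vertices has at least $m$ edges, with equality only for a
cycle. Thus $V_m(ha,h)=O(h^m)$, and only vertices with $m\le k$ contribute at
order $h^k$. This proves (II).

%%%%%%%%%%%%%%%%%%%% The first correction
It follows at once that no amplitude has terms of order $h$ or $h^2$. Through
degree four, symmetry forces $V_3$ to be $\beta_{12}\beta_{13}\beta_{23}$
times a polynomial of degree one in $\beta_{12}+\beta_{13}+\beta_{23}$, and we
may replace this sum by its on-shell value $2h$. Hence, up to $O(h^5)$,
\begin{equation}\label{low}
V_3=\kappa\,a_{12}a_{13}a_{23},\qquad
V_4=\eta h^4\sum_{\text{4-cycles}}\;\prod_e a_e ,
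\end{equation}
and the other vertices vanish. Here $\eta$ is a constant and $\kappa$ is a
combination of $h^3$ and $h^4$. Apart from $\eta$, (\ref{exact}) is now
(\ref{rec}).

To find the constants we use (\ref{delete}) to restrict $A$ to a cycle with
$n$ edges. Put $\alpha_e=1-a_e$, so that $\sum\alpha_e=1$. The substitution
$t\to1/t$, or $\nu\to-\nu$, turns the cycle into $n$ parallel edges with
exponents $h\alpha_e$. The rule for parallel edges then gives
$P_G=\prod g(h\alpha_e)/g(h)$. Writing $\ln(zg(z))=\sum_{k\ge1}g_kz^k$, we get
\begin{gather}
A_{\rm cycle}=\prod_e\frac{a_e}{\alpha_e}\;\exp\sum_{k\ge1}g_kh^kS_k,
\label{cycle}\\
S_k=n-2+\sum_e\big[\alpha_e^k-(1-\alpha_e)^k\big].\nonumber
\end{gather}
Newton's identities give $S_1=S_2=0$, $S_3=6\sigma$ and $S_4=12\sigma$, where
$\sigma$ is the third elementary symmetric polynomial in the $\alpha_e$.

On the other hand, for $n=3$ the correction due to (\ref{low}) is
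$\kappa\prod a_e$. For $n=4$, a triangle appears only after the ends of one
edge have been joined, with $J=a_e/\alpha_e$. The correction is then
$(\kappa\sum\alpha_e^{-1}+\eta h^4)\prod a_e$. In both cases the term with
$\kappa$ equals $\kappa\sigma\prod(a_e/\alpha_e)$. Comparison with
(\ref{cycle}) yields
\begin{equation}
\kappa=6g_3h^3+12g_4h^4,\qquad \eta=0 .
\end{equation}
In the real case $g_3=-\zeta(3)/3$ and $g_4=\zeta(4)/4$. In the $p$-adic case
$g_3=0$ and $g_4=1/2880$. This proves (I). Zeta values are known to arise as
corrections to tropical limits of periods\cite{AGIS}. Here $\zeta(2)$ drops
out once the couplings are matched, and $\zeta(3)$ multiplies the same
function that governs the $p$-adic correction.

As a check that was not used in fixing the constants, take $N=5$ and all
$a_e=\frac12$. The recursion gives $A_5^0=42$ and $B_5=\frac92$. The Feynman
rules of Ref.~\cite{BFOW} give
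\[
A_5^{[p]}=h^2\,\frac{\cosh h+10\cosh\frac h2+10}{2\sinh^2\frac h2}
=42+\frac{3h^4}{160}+\cdots,
\]
in agreement with (\ref{main}).

%%%%%%%%%%%%%%%%%%%% Bounds at finite p and at d = 1
We turn to (III), with the momenta in ${\cal D}$. Eq.~(\ref{Ppadic}) is a
Riemann sum in the variables $y=h\nu$. Its summand decays exponentially, so
letting $h\to0$ and using (I),
\begin{equation}\label{trop}
A_N^0=\prod_ea_e\int_{\RR^E/\RR}\ee^{a\cdot y}\prod_{e\in T(y)}\ee^{-y_e}\,\dd y ,
\end{equation}
where $T(y)$ is the spanning tree that maximizes $y(T)$. Up to the prefactor,
this is the Hepp bound of $K_n$.

For finite $p$, let $\lceil y\rceil$ denote $y$ rounded up to a multiple of
$h$. The function $\psi(y)=c_p\ee^{y-\lceil y\rceil}$ has period $h$ and mean
one, and $0<\psi\le c_p$. The factor $(1-\ee^{-ha})\ee^{ha\nu}$ is the
integral of $a\,\ee^{ay}$ over $\lceil y\rceil=h\nu$. Also, $T(y)$ remains
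maximal after rounding. Therefore (\ref{AG}) becomes
\begin{equation}\label{psi}
A_N^{[p]}=\frac{\prod a_e}{h}\int_{\RR^E/h\ZZ}\ee^{a\cdot y}
\prod_{e\in T(y)}\psi(y_e)\,\ee^{-y_e}\,\dd y ,
\end{equation}
and the replacement $\psi\to1$ gives back (\ref{trop}). Fix $T(y)$ and the
order $y_1>\dots>y_{n-1}$ of its edges. The variable of any other edge ranges
up to the smallest $y_j$ on the path in $T$ between its ends. Integrating
these variables leaves a positive constant, independent of $\psi$, times
\begin{equation}
W[\psi]=\frac1h\int\prod_{j=1}^{n-1}\psi(y_j)\,\ee^{-\delta_jy_j}\dd y_j ,
\qquad\sum_j\delta_j=0 .
\end{equation}
The integral is over ordered $y_j$, modulo a common shift by $h$, and the
constraint on the exponents $\delta_j$ is the mass shell condition. Bounding
all but one of the factors $\psi$ by $c_p$, and averaging the last over the
common shift, gives $W[\psi]\le c_p^{n-2}W[1]$.

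For the lower bound, change variables to $z=\int_0^y\psi$. This preserves the
order, and $y=z+\chi(z)$ with $\chi$ periodic. The integrand becomes
$\ee^{-\delta\cdot z}\exp[-\sum\delta_j\chi(z_j)]$. Under a common shift of
the $z_j$ the first factor is invariant, while the exponent of the second has
mean zero. Jensen's inequality gives $W[\psi]\ge W[1]$. Summing over trees and
orders proves the last two inequalities in (\ref{ineq}).

For the ordinary string, write $|x|^{-a}$ as the integral of $a\,\ee^{ay}$
over $\ee^{-y}\ge|x|$, and change the gauge as before. This gives
\begin{equation}
A_N^{(1)}=2^{1-n}\prod_ea_e\int_{\RR^E/\RR}\ee^{a\cdot y}\,{\cal V}(y)\,\dd y .
\end{equation}
Here ${\cal V}$ is the volume of the set of $x\in\RR^n$ with $x_1=0$ and
$|x_i-x_j|\le\rho_{ij}$, where $\rho_e=\ee^{-y_e}$. In view of (\ref{trop}) we
need
\begin{equation}\label{vol}
n\prod_{e\in T(y)}\rho_e\le{\cal V}(y)\le2^{n-1}\prod_{e\in T(y)}\rho_e .
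\end{equation}
The upper bound follows by dropping the constraints outside $T(y)$. It is
strict near $y=0$, where ${\cal V}(0)=n<2^{n-1}$.

For the lower bound we may take the $\rho_e$ distinct. Add the edges of $T(y)$
in order of increasing length. Each joins two clusters $K$ and $L$ into a
cluster $C$, and we call its length $\rho_C$. All the edges between $K$ and
$L$ have length at least $\rho_C$. Let ${\cal S}_C$ be the set of
configurations of $C$ in which every cluster $C'\subseteq C$ has diameter at
most $\rho_{C'}$. Let $\mu_C$ be its volume modulo translations, so that
${\cal V}\ge\mu_{[n]}$. Finally, let $w_C(\lambda)$ be the volume of
${\cal S}_C\cap[0,\lambda]^C$. A single point has $\rho=0$, $\mu=1$ and
$w=\lambda$.

Since $w_C$ is the integral of $(\lambda-\text{diameter})_+$ over
${\cal S}_C$ modulo translations, it is continuously differentiable for
$\lambda>0$, with slope $\mu_C$ for $\lambda\ge\rho_C$. For
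$\lambda\le\rho_C$ it equals $w_Kw_L$. At $\lambda=\rho_C$, therefore,
\begin{equation}\label{merge}
\mu_C=\mu_Kw_L+w_K\mu_L,\qquad
\frac{\mu_C}{w_C}=\frac{\mu_K}{w_K}+\frac{\mu_L}{w_L}.
\end{equation}
By induction, the second relation gives $w_C(\lambda)\ge\lambda\mu_C/|C|$ at
$\lambda=\rho_C$. This persists for larger $\lambda$, because the slope is
$\mu_C$. The first relation then gives
\[
\frac{\mu_C}{|C|}\ge\rho_C\,\frac{\mu_K}{|K|}\,\frac{\mu_L}{|L|}.
\]
Iterating proves (\ref{vol}), and with it (III). For comparison, the general
estimate of a period by its Hepp bound\cite{Pan} leaves a factor $n^{(n-2)/2}$
between the upper and lower bounds on $A_N^{(1)}$. Here the factor is
$2^{n-1}/n$. At low multiplicity the upper bound is nearly attained. At the
symmetric point with $N=4$, Eq.~(\ref{cycle}) gives $A_4^{(1)}\simeq7.95$,
$A_4^0=8$ and $A_4^{[2]}\simeq8.0003$.

%%%%%%%%%%%%%%%%%%%% Summary and comments
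In summary, the $p$-adic and the real amplitudes are two deformations of the
single integral (\ref{trop}). In the first, the logarithms of the distances on
the worldsheet are restricted to a lattice of spacing $\ln p$. In the second,
the maximum over trees is smoothed on the scale $d/2$. The substitution
$p\to p^{1/\ell}$ of Ref.~\cite{Gh} is thus a true continuum limit, with an
error of order $\ell^{-4}$ for every amplitude. Its end point, however, is the
theory at $d=0$, which by (\ref{ineq}) differs from the disk at every $N\ge4$.
The two families leave this point along the same vertex
$\mathrm{tr}\,(\partial\partial\phi)^3$, in opposite directions.

We end with three remarks. First, for momenta in ${\cal D}$ the amplitude
$A_N^{(d)}$ is analytic in a neighbourhood of the half line $d\ge0$. Its
Taylor series at $d=0$ therefore determines the ordinary open string
amplitude, and at $d=2$ the closed string amplitude. We do not claim that the
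series converges at these values. The two terms of $\kappa$ are comparable at
$d=1$, and the control we have there comes from (III). Secondly,
Ref.~\cite{Gh} matches the growth of the tree to that of a hyperbolic space,
so that $p-1$ is proportional to the lattice spacing times the dimension of
the boundary. Our result says that the amplitudes see $p\to1$ as the vanishing
of the second factor. Finally, everything above is on shell and at tree level.
Whether the agreement extends to loops, or to the off-shell action of boundary
string field theory, remains open.

\end{document}
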